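\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Res}{\operatorname{Res}}
\setlist[enumerate]{leftmargin=*,label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{An exact formula for the number of plane partitions}
\author{Claude}
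\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of results}

Let $p(n)$ count the partitions of $n$, or equivalently the $n$-dimensional representations of $\SU(2)$. The generating function $P(q):=\prod_{m\ge1}(1-q^m)^{-1}$ is essentially a modular form. Hardy and Ramanujan \cite{HR} used this to attach to every root of unity a contribution to $p(n)$, and Rademacher \cite{Ra37} turned their divergent expansion into the identity
\begin{equation}\label{Rad}
p(n)=\frac{2\pi}{(24n-1)^{\frac34}}\sum_{k=1}^\infty\frac{A_k(n)}{k}\,I_{\frac32}\left(\frac{\pi\sqrt{24n-1}}{6k}\right).
\end{equation}
Here $A_k(n)$ is a Kloosterman sum and $I_{\frac32}$ is a Bessel function. In his second proof \cite{Ra43}, the contribution of $e^{\frac{2\pi ih}{k}}$ arises as an integral over the Ford circle at $\frac hk$. Formulas like \eqref{Rad} have since been found for mock and mixed mock modular forms (see for instance \cite{BM}), again by means of a modular transformation law.

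A basic problem is to decide whether such a formula can exist for an infinite product that is not modular. Two products have served as test cases. The first is
\[
G_{\mathfrak g}(q):=\prod_{V}\frac{1}{1-q^{\dim (V)}},
\]
where $V$ runs through the finite-dimensional irreducible representations of a complex simple Lie algebra $\mathfrak g$. Its $n$-th coefficient counts the $n$-dimensional representations of $\mathfrak g$. For $\mathfrak{sl}_3$, that is, for the group $\SU(3)$, Romik \cite{Ro} found the main term of this coefficient. Bringmann and Franke \cite{BF} obtained an expansion to all orders and raised the question of what lies beyond it. Further Lie algebras are treated in \cite{Au,BBBF}.

The second and older test case is the number $\pp(n)$ of \emph{plane partitions} of $n$. These are the arrays of non-negative integers with sum $n$ whose rows and columns are non-increasing. MacMahon \cite{Mac} proved that
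\[
M(q):=\sum_{n=0}^\infty \pp(n)q^n=\prod_{m=1}^\infty\frac{1}{(1-q^m)^m}=1+q+3q^2+6q^3+13q^4+24q^5+\cdots.
\]
Wright \cite{Wr} gave an asymptotic expansion of $\pp(n)$ in 1931, and it was made effective in \cite{OPR}. Almkvist \cite{Al1,Al2} expanded $\Log(M)$ at every root of unity. Govindarajan and Prabhakar \cite{GP} combined his expansions into a sum over all roots of unity, and stressed that their identity is only formal. In fact they showed that the expansions diverge, and found that optimal truncation determines $\pp(n)$ only up to about $n=6400$. To our knowledge, no convergent analogue of \eqref{Rad} for $\pp(n)$ has been proved (see also the recent discussion in \cite{Mon}).

In this paper we show that the two test cases behave in opposite ways. The Circle Method gives an exact formula for plane partitions, whereas no formula of the same kind exists for $\SU(3)$.

To state the formula, let $0\le h<k$ be coprime and let $hh'\equiv1\pmod k$. For $\ell\in\Z$ define $a_\ell\in(0,1]$ by $a_\ell\equiv\frac{\ell h'}{k}\pmod 1$. We need Almkvist's generalized Dedekind sum
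\[
C_{h,k}:=\frac k2\sum_{j=1}^{k-1}B_2\left(\frac jk\right)\log\left|2\sin\left(\frac{\pi jh}{k}\right)\right|
\]
and, with $\psi:=\frac{\Gamma'}{\Gamma}$ and $\re(t)>0$, the functions
\[
\varrho(a;w):=\Log(w)-1-\psi(a+w)+w\psi'(a+w),\qquad
R_{h,k}(t):=\frac{k}{4\pi^2}\sum_{\ell\in\Z\setminus\{0\}}\frac{1}{\ell^2}\,\varrho\left(a_\ell;\frac{2\pi\ell}{ik^2t}\right).
\]
Let $\mathcal K_k$ be the circle $|t-\frac{\pi}{k^2}|=\frac{\pi}{k^2}$, oriented counterclockwise. For $n\in\Z$ we put
\begin{equation}\label{W}
W_{h,k}(n):=\frac{e^{-\frac{2\pi inh}{k}+k\zeta'(-1)+C_{h,k}}}{2\pi i}\int_{\mathcal K_k}(kt)^{\frac k{12}}\exp\left(nt+\frac{\zeta(3)}{k^3t^2}+R_{h,k}(t)\right)dt .
\end{equation}

\begin{theorem}\label{Main}
For every $n\in\N_0$ we have
\[
\pp(n)=\sum_{k=1}^\infty\ \sum_{\substack{0\le h<k\\ \gcd(h,k)=1}}W_{h,k}(n),\qquad\text{and}\qquad |W_{h,k}(n)|\le\frac{4}{k^2}\exp\left(\frac{2\pi n}{k^2}-\frac{k}{4\pi^2}\right).
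\]
In particular the series converges geometrically. Its partial sum over $k\le k_n:=\lceil 2\pi n^{\frac13}\rceil+80$ differs from $\pp(n)$ by less than $\frac13$. For negative integers $n$ the series converges to $0$.
\end{theorem}

\begin{remark}
If $R_{h,k}$ is omitted, the integral in \eqref{W} is a rescaled Almkvist function in the sense of \cite{GP}, the counterpart of the Bessel function in \eqref{Rad}. The correction $R_{h,k}$ is the median Borel sum of Almkvist's divergent series (Proposition \ref{Borel}). Hence $W_{h,k}(n)$ is determined by the asymptotic expansion of $M$ at the single point $e^{\frac{2\pi ih}k}$.
\end{remark}

The terms $W_{h,k}(n)$ also have an algebraic description, which goes back to a conjecture of Rademacher. From \eqref{Rad} he derived an infinite partial fraction decomposition of $P$. He conjectured \cite[p.~302]{Ra73} that its coefficients are the limits of the partial fraction coefficients of the generating function for partitions into at most $N$ parts. Sills and Zeilberger \cite{SZ} gave strong evidence against this, and it was disproved by Drmota and Gerhold \cite{DG} and by O'Sullivan \cite{OS1}. We prove that the corresponding statement for plane partitions is true. By \cite{Mac}, plane partitions with at most $N$ rows and at most $N$ columns have the generating function
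\[
M_N(q):=\prod_{u,v=1}^N\frac{1}{1-q^{u+v-1}}=:\sum_{h,k}\sum_{j\ge1}\frac{c_{h,k,j}(N)}{\left(q-\zeta_k^h\right)^j},\qquad \zeta_k:=e^{\frac{2\pi i}k}.
\]

\begin{theorem}\label{Partial}
All the limits $c_{h,k,j}:=\lim_{N\to\infty}c_{h,k,j}(N)$ exist, and
\[
\sum_{h,k}\sum_{j=1}^\infty\frac{c_{h,k,j}}{\left(q-\zeta_k^h\right)^j}=\begin{cases}M(q)&\text{if }|q|<1,\\ 0&\text{if }|q|>1.\end{cases}
\]
The inner series converges for $q\ne\zeta_k^h$, and the outer series converges locally uniformly for $|q|\neq 1$.
\end{theorem}

This follows from a uniform result on the \emph{Sylvester waves}
\[
W_{h,k}(n;N):=\zeta_k^{-hn}\Res_{t=0}\left(M_N\left(\zeta_k^he^{-t}\right)e^{nt}\right)\in\Q(\zeta_k).
\]
For $0\le n\le N$ the sum of all waves equals $\pp(n)$, by the Residue Theorem. For ordinary partitions with $N$ proportional to $n$, the sum of the first hundred waves becomes exponentially larger than the number being counted \cite{OS2}. For plane partitions the first $O(n^{\frac13})$ denominators already suffice.

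\begin{theorem}\label{Waves}
As $N\to\infty$ we have, uniformly for $k\le 6N^{\frac13}$ and integers $|n|\le\frac N2$,
\[
W_{h,k}(n;N)=W_{h,k}(n)+O\left(\exp\left(-N^{\frac18}\right)\right).
\]
For all sufficiently large $n$, the integer nearest to the rational number $\sum_{k\le k_n}\sum_hW_{h,k}(n;2n)$ is $\pp(n)$.
\end{theorem}

We now return to $\SU(3)$. In \eqref{Rad} and in Theorem \ref{Main}, the contribution of $q=1$ is the Cauchy integral over a loop that starts and ends at this point. By a \emph{loop} we mean a Jordan curve through $t=0$ that otherwise lies in the half-plane $\re(t)>0$, is piecewise smooth away from $0$, and encloses an interval $(0,\varepsilon)$. It may approach $0$ as tangentially as one likes. Our last result shows that beyond $\SU(2)$ not even the first term of such a formula can be defined.

\begin{theorem}\label{NoGo}
Let $\mathfrak g$ be a complex simple Lie algebra of rank at least $2$ and let $n\in\Z$. For every loop $\mathcal L$, the improper integral $\int_{\mathcal L}G_{\mathfrak g}(e^{-t})e^{nt}dt$ diverges.
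\end{theorem}

The main step towards Theorems \ref{Main}--\ref{Waves} is an inequality that replaces modularity: on the whole Ford circle at $\frac hk$, the function $M$ is exponentially small in $k$ (Theorem \ref{Bound}). To prove it, we write $\Log(M)$ as a sum over half of a lattice, like the odd weight Eisenstein series of \cite{LZ}. On the Ford circle, the lattice points that belong to $\frac hk$ can make a positive contribution. We show that for $k\geq2$ the remaining lattice points make a negative contribution that outweighs it.

We proceed as follows. Section \ref{sec:pre} contains facts about the digamma function and the lattice sum. In Section \ref{sec:trans} we give an exact formula for $M$ near a root of unity, and in Section \ref{sec:bound} we use it to bound $M$ on Ford circles. Theorem \ref{Main} is proved in Section \ref{sec:circle}, Theorems \ref{Partial} and \ref{Waves} in Section \ref{sec:waves}, and Theorem \ref{NoGo} in Section \ref{sec:nogo}. Section \ref{sec:open} lists some open questions.

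\section*{Notation}

Sums over $h,k$ run over coprime integers $0\le h<k$. We write $\{x\}$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, $B_j$ for the Bernoulli polynomials, and $\gamma$ for Euler's constant. The principal branches of logarithm and argument are $\Log$ and $\Arg$, except that $\Log(M)$ and $\Log(M_N)$ denote the holomorphic logarithms in $|q|<1$ that vanish at $q=0$. Implied constants are absolute unless stated otherwise.

Given $h$ and $k$, we use the coordinates
\[
q=e^{2\pi i\tau}=\zeta_k^he^{-t},\qquad \tau=\frac hk+\frac{it}{2\pi},\qquad s=\frac{2\pi}{k^2t},
\]
and we abbreviate $f(t):=M(q)$ and $f_N(t):=M_N(q)$. Let $\mathcal D_k$ be the closed disc bounded by $\mathcal K_k$. Then $\mathcal D_k\setminus\{0\}$ corresponds to $\re(s)\ge1$. The circle $\mathcal K_k$ corresponds to the line $\re(s)=1$ and to the Ford circle at $\frac hk$ in the $\tau$-plane. Note that $\frac{k|s|^2}{4\pi^2}=\frac1{k^3|t|^2}$.

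\section{Preliminaries}\label{sec:pre}

We first list classical properties of $\psi$; see Chapter 1 of \cite{AAR}.

\begin{lemma}\label{psi}
\ \begin{enumerate}
\item For $a>0$ and $w\notin(-\infty,0]$ we have
\[
\psi(a+w)-\psi(a)=\sum_{b\in a+\N_0}\left(\frac1b-\frac1{b+w}\right),\qquad \psi'(a+w)=\sum_{b\in a+\N_0}\frac1{(b+w)^2}.
\]
\item We have $\psi(z)=\psi(1-z)-\pi\cot(\pi z)$.
\item The function $\psi$ is concave on $(0,\infty)$, with $\psi(1)=-\gamma$ and $\psi(\frac12)=-\gamma-2\log(2)$.
\item For $1\le r\le k$ we have $\psi(\frac rk)=-\gamma-\log(k)+\sum_{j=1}^{k-1}\zeta_k^{-jr}\Log(1-\zeta_k^j)$.
\item For $a\ge0$ and $\re(w)>0$ we have
\[
\psi(a+w)=\Log(w)-\int_0^\infty\beta(a;u)e^{-wu}du,\qquad \beta(a;u):=\frac{e^{-au}}{1-e^{-u}}-\frac1u.
\]
\end{enumerate}
\end{lemma}

Define
\[
g(a;w):=\psi(a+w)-w\psi'(a+w)=\Log(w)-1-\varrho(a;w).
\]
We need an explicit form of Stirling's formula for this function.

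\begin{lemma}\label{Stirling}
For $0\le a\le1$ and $w\neq0$ with $\re(w)\ge0$ we have
\[
\left|g(a;w)-\Log(w)+1-\frac{2a-1}{w}\right|\le\frac{0.61}{|w|^2}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $0<a<1$. For $u\ge0$, the number of $b\in a+\N_0$ with $b\le u$ equals $u-B_1(a)-B_1(\{u-a\})$. Partial summation in $\psi(a+w)=\lim_{X\to\infty}(\Log(X+w)-\sum_{b\le X}\frac1{b+w})$ therefore gives
\[
\psi(a+w)=\Log(w)+\frac{B_1(a)}{w}+\int_0^\infty\frac{B_1(\{u-a\})}{(u+w)^2}du.
\]
The function $\kappa(u):=\frac12B_2(\{u-a\})-\frac1{48}$ is an antiderivative of $B_1(\{u-a\})$, and $|\kappa|\le\frac1{16}$. Integrating by parts and applying $1-w\frac{d}{dw}$, we obtain
\[
g(a;w)=\Log(w)-1+\frac{2a-1}{w}-\frac{3\kappa(0)}{w^2}+\int_0^\infty\kappa(u)\left(\frac{2}{(u+w)^3}+\frac{6w}{(u+w)^4}\right)du.
\]
Since $|u+w|^2\ge u^2+|w|^2$, the last two terms together have absolute value at most $\frac1{16}(3+2+\frac{3\pi}2)|w|^{-2}<0.61|w|^{-2}$.
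\end{proof}

The next lemma is the starting point for all our estimates of $M$ and $M_N$.

\begin{lemma}\label{lattice}
For $\im(\tau)>0$ we have the absolutely convergent expansions
\begin{align*}
\Log(M(q))&=\sum_{c\ge1}\frac{q^c}{c(1-q^c)^2}=-\frac1{4\pi^2}\sum_{c\ge1}\sum_{d\in\Z}\frac{1}{c(c\tau+d)^2},\\
\Log(M_N(q))&=\sum_{c\ge1}\frac{q^c(1-q^{Nc})^2}{c(1-q^c)^2}=-\frac1{4\pi^2}\sum_{c\ge1}\sum_{d\in\Z}\frac{(1-q^{Nc})^2}{c(c\tau+d)^2}.
\end{align*}
\end{lemma}

\begin{proof}
Expand the logarithm of each factor, and then use $q^c(1-q^c)^{-2}=-\frac14\sin(\pi c\tau)^{-2}$ and $\pi^2\sin(\pi z)^{-2}=\sum_{d\in\Z}(z+d)^{-2}$. Absolute convergence follows from
\begin{equation}\label{dsum}
\sum_{d\in\Z}\frac1{|c\tau+d|^2}\ll\frac1{cy}+\frac1{(cy)^2},\qquad y:=\im(\tau).\qedhere
\end{equation}
\end{proof}

\section{The behavior of $M$ near a root of unity}\label{sec:trans}

The following theorem is an exact form of Almkvist's expansion \cite{Al2}. In \cite{Al2,GP} the last term of \eqref{Alm} appears as a Mellin--Barnes integral or as a divergent series.

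\begin{theorem}\label{Trans}
For $\re(t)>0$ we have
\begin{equation}\label{digamma}
\frac{4\pi^2}{k}\Log(M(q))=\zeta(3)s^2+\sum_{\ell\ne0}\frac{\psi(a_\ell)-g(a_\ell;-i\ell s)}{\ell^2}
\end{equation}
and
\begin{equation}\label{Alm}
\Log(M(q))=\frac{\zeta(3)}{k^3t^2}+\frac k{12}\Log(kt)+k\zeta'(-1)+C_{h,k}+R_{h,k}(t).
\end{equation}
\end{theorem}

\begin{proof}
In Lemma \ref{lattice} put $\ell:=ch+dk$ and $b:=\frac ck$. Then $\ell$ runs through $\Z$, and for given $\ell$ the number $b$ runs through $a_\ell+\N_0$. As $c\tau+d=\frac{i}{ks}(b-i\ell s)$, we get
\[
\frac{4\pi^2}{k}\Log(M(q))=\sum_{\ell\in\Z}\ \sum_{b\in a_\ell+\N_0}\frac{s^2}{b(b-i\ell s)^2}.
\]
The terms with $\ell=0$ give $\zeta(3)s^2$. For $\ell\ne0$ and $w:=-i\ell s$ we have
\[
\frac{s^2}{b(b+w)^2}=-\frac1{\ell^2}\left(\frac1b-\frac1{b+w}-\frac{w}{(b+w)^2}\right),
\]
so \eqref{digamma} follows from Lemma \ref{psi} (1).

Next insert $-g(a;w)=1-\Log(w)+\varrho(a;w)$ into \eqref{digamma}. Since $\Log(-i\ell s)+\Log(i\ell s)=2\log|\ell|+2\Log(s)$, we have
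\[
\frac k{4\pi^2}\sum_{\ell\ne0}\frac{1-\Log(-i\ell s)}{\ell^2}=\frac k{12}(1-\Log(s))+\frac{k\zeta'(2)}{2\pi^2}.
\]
Lemma \ref{psi} (4) gives
\[
\frac{\psi(a_\ell)+\psi(a_{-\ell})}2=-\gamma-\log(k)+\sum_{j=1}^{k-1}\cos\left(\frac{2\pi j\ell}k\right)\log\left|2\sin\left(\frac{\pi jh}k\right)\right|.
\]
Using $\sum_{\ell\ge1}\ell^{-2}\cos(2\pi\ell x)=\pi^2B_2(x)$ for $0\le x\le 1$, we deduce that
\[
\frac k{4\pi^2}\sum_{\ell\ne0}\frac{\psi(a_\ell)}{\ell^2}=C_{h,k}-\frac k{12}(\gamma+\log(k)).
\]
In particular the series defining $R_{h,k}$ converges. Now \eqref{Alm} follows from $-\Log(s)=\Log(kt)+\log(\frac k{2\pi})$ and $\zeta'(-1)=\frac1{12}(1-\gamma-\log(2\pi))+\frac{\zeta'(2)}{2\pi^2}$.
\end{proof}

We next justify the remark after Theorem \ref{Main}; this is not needed for the other proofs. Similar median summation results for other $q$-series can be found in \cite{FR,MR}. Put
\[
\beta^*(a;u):=2\beta(a;u)+u\frac{\partial}{\partial u}\beta(a;u),\qquad T_\ell(v):=\frac{i}{\ell^3}\beta^*\left(a_\ell;\frac{iv}\ell\right),\qquad \mathcal B_{h,k}(v):=\frac k{4\pi^2}\sum_{\ell\ne0}T_\ell(v).
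\]
The function $\mathcal B_{h,k}$ is holomorphic on $\IC\setminus 2\pi(\Z\setminus\{0\})$.

\begin{proposition}\label{Borel}
For $t>0$ we have
\[
R_{h,k}(t)=\frac12\left(\int_0^{e^{\frac{\pi i}4}\infty}+\int_0^{e^{-\frac{\pi i}4}\infty}\right)\mathcal B_{h,k}(v)e^{-sv}dv.
\]
Consequently $\mathcal B_{h,k}$ is the Borel transform, with respect to $s$, of the asymptotic series of $R_{h,k}(t)$ as $t\to0^+$, and $R_{h,k}$ is the median Borel sum of this series.
\end{proposition}

\begin{proof}
By Lemma \ref{psi} (5) and integration by parts, $\varrho(a;w)=\int_0^\infty\beta^*(a;u)e^{-wu}du$ for $\re(w)>0$. For $0\le a\le1$ and $|\Arg(u)|\le\frac\pi4$ we have $\beta^*(a;u)\ll1+|u|$, so we may continue this formula by rotating the path. Let $L_\pm$ denote the Laplace transform along the ray $\Arg(v)=\pm\frac\pi4$. Substituting $u=\frac{iv}\ell$ shows that $\ell^{-2}\varrho(a_\ell;-i\ell s)$ equals $L_-T_\ell$ for $\ell>0$ and $L_+T_\ell$ for $\ell<0$.

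We have $\beta(1-a;-u)=-\beta(a;u)$ and $\beta(0;u)=\beta(1;u)+1$. Hence $T_\ell-T_{-\ell}$ is constant, and therefore
\[
L_-T_\ell+L_+T_{-\ell}=\tfrac12(L_++L_-)(T_\ell+T_{-\ell}).
\]
Summing over $\ell\ge1$ gives the formula. The last statement follows from Watson's Lemma.
\end{proof}

\section{Bounds on Ford circles}\label{sec:bound}

This section is devoted to the following estimates.

\begin{theorem}\label{Bound}
Let $0\le h<k$ be coprime and $t\ne0$.
\begin{enumerate}
\item If $t\in\mathcal K_k$, then
\[
\left|M\left(\zeta_k^he^{-t}\right)\right|\le\exp\left(\frac18-\frac1{k^3|t|^2}\right)\le\exp\left(\frac18-\frac k{4\pi^2}\right).
\]
\item If $t\in\mathcal D_k$ and $|\Arg(t)|\ge\frac\pi3$, then
\[
\left|M\left(\zeta_k^he^{-t}\right)\right|\le\exp\left(\frac18-\frac1{2k^3|t|^2}\right).
\]
\end{enumerate}
\end{theorem}

We estimate the two parts of the sum in \eqref{digamma} separately. The first part provides the saving.

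\begin{lemma}\label{first}
We have
\[
\sum_{\ell\ne0}\frac{\psi(a_\ell)}{\ell^2}\le-6.459+\frac{4.6}{k^2}.
\]
\end{lemma}

\begin{proof}
If $k\mid\ell$, then $\psi(a_\ell)+\psi(a_{-\ell})=-2\gamma$. Otherwise $a_\ell+a_{-\ell}=1$, and Lemma \ref{psi} (3) gives $\psi(a_\ell)+\psi(a_{-\ell})\le-2\gamma-4\log(2)$. The sum is therefore at most
\[
-2\gamma\zeta(2)-4\log(2)\zeta(2)\left(1-\frac1{k^2}\right),
\]
where $2\gamma\zeta(2)=1.8989\ldots$ and $4\log(2)\zeta(2)=4.5607\ldots$.
\end{proof}

\begin{lemma}\label{second}
For $\re(s)\ge1$ we have
\[
-\re\left(\sum_{\ell\ne0}\frac{g(a_\ell;-i\ell s)}{\ell^2}\right)\le3.455+\frac{|s|}{10}.
\]
\end{lemma}

\begin{proof}
Let $x:=\im(s)$ and $\ell\ge1$. Choose $w\in\{i\ell s,-i\ell s\}$ with $\re(w)\ge0$. Then
\[
|w|=\ell|s|,\qquad |\im(w)|\ge\ell,\qquad \re\left(\frac1w\right)=\frac{|x|}{\ell|s|^2}.
\]
The terms with indices $\pm\ell$ add up to $\ell^{-2}(g(a;w)+g(a';-w))$ for certain $a,a'\in(0,1]$. Lemma \ref{psi} (2) and its derivative give
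\[
g(a';-w)=g(1-a';w)-\pi\cot(\pi(a'-w))+\frac{\pi^2w}{\sin^2(\pi(a'-w))}.
\]
For real $u$ and $v\ne0$ we have $|\sin(u+iv)|\ge|\sinh(v)|$ and
\[
|\re(\cot(u+iv))|=\frac{|\sin(2u)|}{\cosh(2v)-\cos(2u)}\le\frac1{2\sinh^2(v)}.
\]
Applying Lemma \ref{Stirling} to $g(a;w)$ and $g(1-a';w)$ and using $|s|\ge1$, we obtain
\[
-\re\left(g(a;w)+g(a';-w)\right)\le2-2\log(\ell)+\frac{2|x|}{\ell|s|^2}+\frac{1.22}{\ell^2|s|^2}+\frac{\left(\frac\pi2+\pi^2\right)\ell|s|}{\sinh^2(\pi\ell)}.
\]
We divide by $\ell^2$ and sum over $\ell\ge1$. The first two terms give $2\zeta(2)+2\zeta'(2)=1.4147\ldots<1.415$. The next two give at most
\[
\frac{2\zeta(3)|x|+1.22\zeta(4)}{1+x^2}\le\frac{1.22\zeta(4)+\sqrt{(1.22\zeta(4))^2+4\zeta(3)^2}}{2}<2.04.
\]
The last term gives less than $\frac{|s|}{10}$, because $\frac\pi2+\pi^2<11.5$ and $\sum_{\ell\ge1}\ell^{-1}\sinh(\pi\ell)^{-2}<0.0076$.
\end{proof}

Theorem \ref{Bound} now follows quickly.

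\begin{proof}[Proof of Theorem \ref{Bound}]
By \eqref{digamma} and Lemmas \ref{first} and \ref{second}, we have for $\re(s)\ge1$
\[
\frac{4\pi^2}k\log|M(q)|\le\zeta(3)\re\left(s^2\right)+\frac{|s|}{10}-3+\frac{4.6}{k^2}.
\]
If $\re(s)=1$, then $\re(s^2)=2-|s|^2$, and the first three terms on the right add up to at most $-|s|^2$. If $|\Arg(s)|\ge\frac\pi3$, then $\re(s^2)\le-\frac12|s|^2$, and they add up to at most $-\frac12|s|^2$. Since $\frac{4.6}{4\pi^2}<\frac18$, both claims follow.
\end{proof}

\section{The Circle Method and the proof of Theorem \ref{Main}}\label{sec:circle}

\subsection{Summation over Ford circles}

We use Rademacher's path of integration \cite{Ra43}, in a form that requires no transformation law.

\begin{lemma}\label{Ford}
Let $F(q)=\sum_{n\ge0}b(n)q^n$ be holomorphic for $|q|<1$, put $b(n):=0$ for $n<0$, and assume that
\begin{equation}\label{summable}
\sum_{h,k}\int_{\mathcal K_k}\left|F\left(\zeta_k^he^{-t}\right)\right||dt|<\infty.
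\end{equation}
Then we have for all $n\in\Z$
\[
b(n)=\sum_{h,k}\frac{\zeta_k^{-hn}}{2\pi i}\int_{\mathcal K_k}F\left(\zeta_k^he^{-t}\right)e^{nt}dt.
\]
\end{lemma}

\begin{proof}
We have $b(n)=\int_i^{i+1}F(e^{2\pi i\tau})e^{-2\pi in\tau}d\tau$. Fix $K\in\N$ and integrate along the upper arcs of the Ford circles with $k\le K$, joining the two half arcs at $0$ and $1$ by periodicity (see Chapter 5 of \cite{Ap}). Let $k_1$ and $k_2$ be the denominators of the left and right neighbors of $\frac hk$ in the Farey sequence of order $K$. The arc at $\frac hk$ is given by
\[
s=1+ix,\qquad-\frac{k_1}k\le x\le\frac{k_2}k,
\]
and $k_1,k_2>K-k$. Along it, $t$ runs clockwise on $\mathcal K_k$ and $d\tau=-\frac{dt}{2\pi i}$. Thus $b(n)$ equals the asserted sum restricted to $k\le K$ and to these arcs. For fixed $h$ and $k$, the arcs exhaust $\mathcal K_k\setminus\{0\}$ as $K\to\infty$. Since $|e^{nt}|\le e^{2\pi|n|}$, the claim follows from \eqref{summable} by dominated convergence.
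\end{proof}

\subsection{Proof of Theorem \ref{Main}}

By \eqref{Alm} we have
\begin{equation}\label{Wf}
W_{h,k}(n)=\frac{\zeta_k^{-hn}}{2\pi i}\int_{\mathcal K_k}f(t)e^{nt}dt.
\end{equation}
The circle $\mathcal K_k$ has length $\frac{2\pi^2}{k^2}$, and $0\le\re(t)\le\frac{2\pi}{k^2}$ on it. Theorem \ref{Bound} (1) shows that $M$ satisfies \eqref{summable}, so Lemma \ref{Ford} gives the formula for all $n\in\Z$. As $\pi e^{\frac18}<4$, it also gives
\begin{equation}\label{Wbound}
|W_{h,k}(n)|\le\frac4{k^2}\exp\left(\frac{2\pi\max\{n,0\}}{k^2}-\frac k{4\pi^2}\right).
\end{equation}
Finally let $n\ge0$ and $\nu:=2\pi n^{\frac13}$. For $k>\nu$ we have $\frac{2\pi n}{k^2}\le\frac\nu{4\pi^2}$, and hence
\[
\sum_{k>k_n}\sum_h|W_{h,k}(n)|\le\frac4{80}\int_{\nu+80}^\infty e^{-\frac{u-\nu}{4\pi^2}}du=\frac{\pi^2}5e^{-\frac{20}{\pi^2}}<\frac13.
\]
This completes the proof. \qed

\begin{remark}
Lemma \ref{Ford} applies equally to $M^\lambda P^\mu=\prod_{m\ge1}(1-q^m)^{-\lambda m-\mu}$ for all $\lambda>0$ and $\mu\in\IR$. Indeed, $\im(\tau)^{\frac14}|\eta(\tau)|$ is invariant under $\mathrm{SL}_2(\Z)$ and every Ford circle is an image of the line $\im(\tau)=1$. Hence $|P(q)|\asymp(k|s|)^{-\frac12}$ for $\re(s)=1$, and \eqref{summable} follows from Theorem \ref{Bound} (1).
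\end{remark}

\section{Sylvester waves and the proofs of Theorems \ref{Partial} and \ref{Waves}}\label{sec:waves}

\subsection{The paths of integration}

Define
\[
\mathcal S_k:=\left\{t\in\mathcal D_k:t=0\text{ or }|\Arg(t)|\le\tfrac\pi3\right\},\qquad\mathcal S_{k,\varepsilon}:=\{t\in\mathcal S_k:|t|\le\varepsilon\}.
\]
By Theorem \ref{Bound} (2), $f(t)$ tends to $0$ as $t\to0$ in $\mathcal D_k$ with $|\Arg(t)|\ge\frac\pi3$. So if $\phi$ is holomorphic near $\mathcal D_k$ and $\varepsilon>0$, then Cauchy's Theorem gives
\begin{equation}\label{deform}
\int_{\mathcal K_k}f(t)\phi(t)dt=\int_{\partial\mathcal S_k}f(t)\phi(t)dt=\int_{\partial\mathcal S_{k,\varepsilon}}f(t)\phi(t)dt.
\end{equation}

In this and the next two subsections, $N$ is sufficiently large, $k\le6N^{\frac13}$, and $\delta:=N^{-\frac67}$. Then $\frac{2\pi}{\sqrt3Nk}<\delta<\frac\pi{k^2}$. Let $\mathcal P_\pm$ be the path that runs horizontally from $\pm\frac{\pi i}{Nk}$ to $\frac\pi{Nk}(\frac1{\sqrt3}\pm i)$ and then along the ray $\Arg(t)=\pm\frac\pi3$ to $\delta e^{\pm\frac{\pi i}3}$. Note that
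\begin{equation}\label{large}
\frac1{k^3|t|^2}\ge\frac{N^{\frac57}}{216}\qquad\text{for }0<|t|\le\delta.
\end{equation}

\subsection{The finite product near the unit circle}

The paths $\mathcal P_\pm$ end on the unit circle $|q|=1$, between $\zeta_k^h$ and the neighboring poles of $M_N$. We show that $M_N$ is small along them.

\begin{proposition}\label{small}
For $t\in\mathcal P_\pm$ we have $\log|f_N(t)|\le-\frac1{8k^3|t|^2}$.
\end{proposition}

Suppose first that $\re(t)>0$. In Lemma \ref{lattice}, the pairs with $ch+dk=0$ are $(c,d)=(jk,-jh)$ with $j\ge1$. Separating them gives
\[
\Log(M_N(q))=\frac{D(Nkt)}{k^3t^2}+E(t),\qquad D(z):=\sum_{j=1}^\infty\frac{(1-e^{-jz})^2}{j^3}.
\]
Since $|1-q^{Nc}|\le\min\{2,2\pi N|c\tau+d|\}$ for every $d\in\Z$, we have
\begin{equation}\label{E}
|E(t)|\le\sum_{c\ge1}\frac1c\sum_{\substack{d\in\Z\\ ch+dk\ne0}}\min\left\{N^2,\frac1{|c\tau+d|^2}\right\}.
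\end{equation}

\begin{lemma}\label{Dest}
For $t\in\mathcal P_\pm$ we have $\re(t^{-2}D(Nkt))\le-\frac17|t|^{-2}$.
\end{lemma}

\begin{proof}
Put $z:=Nkt$. On $\mathcal P_\pm$ we have $\re(t^{-2})\le-\frac12|t|^{-2}$. On the horizontal part $e^{-z}$ is real and negative, so $D(z)\ge1$ and the claim follows. On the ray we have $|e^{-z}|\le e^{-\frac\pi{\sqrt3}}<\frac16$, so $|D(z)-\zeta(3)|\le\frac{13}{36}\zeta(3)$. The claim follows there because $(\frac12-\frac{13}{36})\zeta(3)>\frac17$.
\end{proof}

\begin{lemma}\label{Eest}
As $N\to\infty$ we have $k^3|t|^2E(t)\to0$, uniformly in $h$, $k$, and $t\in\mathcal P_\pm$ with $\re(t)\ge N^{-5}$.
\end{lemma}

\begin{proof}
Write $\ell=ch+dk$, so that $c\tau+d=\frac\ell k+\frac{ict}{2\pi}$. On the ray, $it$ makes an angle of $\frac\pi6$ with the real axis, and hence $|c\tau+d|\gg\frac{|\ell|}k+c|t|$. As $k|t|\ge\frac1N$, we obtain from \eqref{E}
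\[
E(t)\ll\sum_{c\ge1}\frac1c\min\left\{k^2,\frac k{c|t|}\right\}\ll k^2\log(N).
\]
Thus $k^3|t|^2E(t)\ll N^{\frac53-\frac{12}7}\log(N)$, which tends to $0$.

On the horizontal part we have
\[
x:=\re(\tau)=\frac{2Nh\mp1}{2Nk}.
\]
The denominator $Q$ of $x$ in lowest terms satisfies $2N\le Q\le2Nk$. We split \eqref{E} into three ranges.

For $c\le N$ we have $|\re(c\tau+d)|=\frac1k|\ell\mp\frac c{2N}|\ge\frac{|\ell|}{2k}$. These terms contribute $O(k^2\log(N))$.

For $N<c\le N^6$ the sum over $d$ is $O(\min\{N^2,\|cx\|^{-2}\})$. Summing this bound over any $Q$ consecutive values of $c$ gives $O(N^2+NQ)=O(NQ)$. This range therefore contributes
\[
\ll\sum_{0\le j\le N^6}\frac{NQ}{N+jQ}\ll Q+N\log(N).
\]

For $c>N^6$ we use \eqref{dsum} with $y\gg N^{-5}$ and get a contribution of $O(1)$.

Altogether $E(t)\ll Nk\log(N)$. Since $k^3|t|^2\ll kN^{-2}$ on the horizontal part, we conclude that $k^3|t|^2E(t)\ll N^{-\frac13}\log(N)$.
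\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
For $\re(t)\ge N^{-5}$, Lemmas \ref{Dest} and \ref{Eest} give $\log|f_N(t)|\le(-\frac17+o(1))k^{-3}|t|^{-2}$. Now let $0\le\re(t)\le N^{-5}$, and let $x$ and $Q$ be as in the last proof. For $1\le m\le2N-1$ we have $\|mx\|\ge\frac1Q$, so $|1-q^m|\gg\frac1{Nk}$. As $\sum_{u,v=1}^N(u+v-1)=N^3$, it follows that $\frac{f_N'}{f_N}\ll N^4k\ll N^5$. Thus $\log|f_N|$ varies by $O(1)$ on this segment, while $|t|$ varies by a factor $1+o(1)$. By \eqref{large} the claim holds here too.
\end{proof}

\subsection{Proof of Theorem \ref{Waves}}

Let $\Gamma_0$ be the part of $\partial\mathcal S_k$ on which $|t|\ge\delta$. Then $\Gamma:=\mathcal P_-\cup\Gamma_0\cup\mathcal P_+$ is a path from $-\frac{\pi i}{Nk}$ to $\frac{\pi i}{Nk}$. As in \cite{DG}, we use a reflection to pass to the other side of the unit circle: let $\Gamma^*$ be the image of $\Gamma$ under $t\mapsto-\overline t$. The poles of $f_N$ lie at the points $2\pi i(\frac hk-\frac jm)$ with $j\in\Z$ and $1\le m\le2N-1$. Those different from $0$ satisfy $|t|>\frac\pi{Nk}$. Therefore
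\[
W_{h,k}(n;N)=\frac{\zeta_k^{-hn}}{2\pi i}\int_{\Gamma\cup\Gamma^*}f_N(t)e^{nt}dt.
\]
We compare this with \eqref{Wf}, taken over $\partial\mathcal S_k$ by \eqref{deform}. All paths have length $O(1)$. Write $\sigma:=\re(t)$.

On $\Gamma_0$ we have $\sigma\ge\frac\delta2$, and $f(t)\ll1$ by Theorem \ref{Bound}. Since $|q^c(1-q^c)^{-2}|\le(c\sigma)^{-2}$, Lemma \ref{lattice} gives
\[
|\Log(M_N(q))-\Log(M(q))|\le\sum_{c\ge1}\frac{3e^{-Nc\sigma}}{c^3\sigma^2}\ll N^2e^{-N\sigma}=o(1).
\]
Hence $f_N(t)\ll1$ on $\Gamma_0$. Using $|n|\le\frac N2$, we also get
\[
(f_N(t)-f(t))e^{nt}\ll N^2e^{-\frac{N\sigma}2}\le N^2\exp\left(-\tfrac14N^{\frac17}\right).
\]

For $|t|\le\delta$ we have $|e^{nt}|\le\exp(N^{\frac17})$. By \eqref{large}, Proposition \ref{small}, and Theorem \ref{Bound} (2), the integrand $f_N(t)e^{nt}$ on $\mathcal P_\pm$ and the integrand $f(t)e^{nt}$ on $\partial\mathcal S_k\setminus\Gamma_0$ are both $O(\exp(-N^{\frac12}))$.

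Finally we have $|M_N(1/\overline q)|=|q|^{N^3}|M_N(q)|$. So for $t\in\Gamma$
\[
\left|f_N(-\overline t)e^{-n\overline t}\right|=e^{-(N^3+n)\sigma}|f_N(t)|.
\]
This is $O(\exp(-N^{\frac12}))$, by Proposition \ref{small} on $\mathcal P_\pm$ and by $\sigma\ge\frac\delta2$ on $\Gamma_0$. The first claim of the theorem follows.

For large $n$ we have $k_n\le6(2n)^{\frac13}$. Hence $\sum_{k\le k_n}\sum_hW_{h,k}(n;2n)$ differs from the partial sum in Theorem \ref{Main} by $O(n^{\frac23}\exp(-n^{\frac18}))=o(1)$. It is rational, because each sum over $h$ is a trace from $\Q(\zeta_k)$. This proves the second claim. \qed

\subsection{Proof of Theorem \ref{Partial}}

For $q\ne\zeta_k^h$, now regarded as a variable independent of $t$, define
\[
\Phi_{h,k}(q):=\frac1{2\pi i}\int_{\partial\mathcal S_{k,\varepsilon}}\frac{f(t)}{1-q\zeta_k^{-h}e^t}dt.
\]
Here $\varepsilon$ is so small that the denominator has no zero in $\mathcal S_{k,\varepsilon}$; the value does not depend on this choice. The function $\Phi_{h,k}$ is holomorphic on the Riemann sphere except at $\zeta_k^h$, and it vanishes at $\infty$. So it has an expansion
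\[
\Phi_{h,k}(q)=\sum_{j=1}^\infty\frac{\widetilde c_{h,k,j}}{\left(q-\zeta_k^h\right)^j},
\]
which converges for $q\ne\zeta_k^h$.

If $|q|>1$ or $|q|<e^{-\frac{2\pi}{k^2}}$, then \eqref{deform} allows us to integrate over $\mathcal K_k$ instead. By Theorem \ref{Bound} (1), the series $\Phi:=\sum_{h,k}\Phi_{h,k}$ therefore converges locally uniformly for $|q|\ne1$. Expanding the denominator as a geometric series and using \eqref{Wf}, we obtain
\[
\Phi_{h,k}(q)=\sum_{n\ge0}W_{h,k}(n)q^n\quad\left(|q|<e^{-2\pi}\right),\qquad\Phi_{h,k}(q)=-\sum_{n\ge1}W_{h,k}(-n)q^{-n}\quad(|q|>1).
\]
By \eqref{Wbound} we may sum these over $h,k$ term by term. Theorem \ref{Main} and the Identity Theorem then give $\Phi=M$ for $|q|<1$ and $\Phi=0$ for $|q|>1$.

It remains to identify the coefficients. Integrating $(q-\zeta_k^h)^{j-1}\Phi_{h,k}(q)$ over $|q|=2$ yields
\[
\widetilde c_{h,k,j}=-\sum_{m=0}^{j-1}\binom{j-1}m\left(-\zeta_k^h\right)^{j-1-m}W_{h,k}(-m-1).
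\]
We have $\Res_{q=\zeta_k^h}(q^mM_N(q))=-W_{h,k}(-m-1;N)$. Hence $c_{h,k,j}(N)$ is given by the same formula with $W_{h,k}(-m-1;N)$ in place of $W_{h,k}(-m-1)$. Theorem \ref{Waves} now shows that $c_{h,k,j}(N)\to\widetilde c_{h,k,j}$. \qed

\section{Representation numbers and the proof of Theorem \ref{NoGo}}\label{sec:nogo}

By Theorem 5.1 of \cite{LL}, the abscissa of convergence of $\sum_V\dim(V)^{-z}$ is the rank of $\mathfrak g$ divided by the number of positive roots. This is at most $\frac23$ if the rank is at least $2$. As $-\log(1-e^{-x})\ll x^{-\frac34}$ for $x>0$, we obtain
\begin{equation}\label{growth}
\log\left|G_{\mathfrak g}\left(e^{-t}\right)\right|\le C\re(t)^{-\frac34}\qquad(\re(t)>0)
\end{equation}
for some $C>0$. In this section, constants may depend on $\mathfrak g$, $n$, and $\mathcal L$.

\begin{proof}[Proof of Theorem \ref{NoGo}]
Let $\Omega$ be the interior of $\mathcal L$, and for $\re(t)>0$ put
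\[
H(t):=\int_1^tG_{\mathfrak g}\left(e^{-z}\right)e^{nz}dz.
\]
Suppose that the integral over $\mathcal L$ converges. Then $|H|\le B$ on $\mathcal L\setminus\{0\}$ for some $B>0$. Define $U(t):=\max\{0,\log|H(t)|-\log(B)\}$ for $t\in\Omega$, and $U(t):=0$ for all other $t\ne0$. This function is continuous and subharmonic on $\IC\setminus\{0\}$. Since $\Omega$ is bounded, \eqref{growth} gives $U(t)\ll|\re(t)|^{-\frac34}$.

The last bound is locally integrable. The sub-mean value inequality on the disc with center $t$ and radius $\frac{|t|}2$ therefore improves it to $U(t)\ll|t|^{-\frac34}$. Hence $w\mapsto U(\frac1w)$, which vanishes near $w=0$, is subharmonic on $\IC$, is $O(|w|^{\frac34})$, and vanishes on the imaginary axis. By the Phragm\'en--Lindel\"of principle for a half-plane (see Section 2.3 of \cite{Ran}), it vanishes for $\re(w)>0$.

Thus $H$ is bounded on $\Omega$, and in particular on an interval $(0,\varepsilon)$. But the factor belonging to the trivial representation shows that $G_{\mathfrak g}(e^{-t})\ge\frac1t$ for $t>0$. So $H(t)\to-\infty$ as $t\to0^+$, a contradiction.
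\end{proof}

\begin{remark}
The same proof applies to $\prod_{m\ge1}(1-q^m)^{-a(m)}$ whenever $a(m)\in\N_0$, not all zero, and $\sum_ma(m)m^{-z}$ has abscissa of convergence less than $1$. The abscissa is $1$ for partitions, so by \eqref{Rad} this range cannot be extended to include $1$. For plane partitions the abscissa is $2$.
\end{remark}

\section{Open questions}\label{sec:open}

The argument of Section \ref{sec:bound} suggests studying the exponents $a(m)=m^{\alpha-1}$. The terms of the corresponding lattice sum that lie near the real axis have the sign of $\cos(\frac{\pi\alpha}2)$, which is negative for $1<\alpha<3$. Does \eqref{summable} hold throughout this range? The group $\SU(2)\times\SU(2)$ lies on the boundary, with abscissa $1$, and is not covered by our results.

Unlike the terms of \eqref{Rad}, the integrals \eqref{W} have not been reduced to a single classical special function. It would be interesting to know whether the constants $c_{h,k,j}$ have a closed form. Finally, Theorem \ref{NoGo} only excludes formulas whose terms are loop integrals of the generating function. Whether the number of $n$-dimensional representations of $\SU(3)$ has a useful exact formula of another kind remains open.

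\end{document}
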